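# Parametrization-Independent Constraints on the Strange Quark PDF from W/Z Production at the LHC

Claude

*Autonomous unpublished manuscript*

**Abstract.** We establish which part of the strange quark parton distribution function (PDF) is fixed by $W/Z$ rapidity distributions when no functional form is assumed. At any fixed order in QCD it is determined uniquely and stably below $x_*=M_W/\sqrt S$, given its values above $x_*$ and the remaining flavor combinations. Above $x_*$ the $W^\pm$ distributions impose only two conditions. At NLO, one lepton-angle weight removes this blind region and yields an explicit pointwise error bound for $s$ and $\bar s$ separately. We also construct a $W/Z$ ratio in which the small-$x$ strange uncertainty cancels exactly.

## 1. Introduction

Every prediction for a hadron collider inherits the uncertainty of the PDFs, and part of that uncertainty depends on the functions chosen to represent them. The strange quark is the standard example. Kusina et al. [1,2] found that two extra strange parameters substantially widen the error band of the $W/Z$ ratio. They proposed that LHC rapidity distributions could in turn constrain $s(x)$, which was least known at $x<0.01$.

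We turn this proposal into exact statements, with arbitrary functions in place of the two parameters. We show where the strange PDF is determined, where it is not, and which further measurement closes the gap. The work is analytic and contains no fit. Beyond next-to-leading order (NLO) it relies on one known property of the coefficient functions, stated in Eqs. (3) and (4).

## 2. Determinations of the Strange Quark PDF

Early global analyses tied the strange sea to the light sea,
$$
s=\bar s=\kappa\,(\bar u+\bar d)/2 , \tag{1}
$$
a constraint that CTEQ6.6 released [3]. ATLAS later extracted an unsuppressed strange sea from $W/Z$ data [4], and the dependence of this finding on the parametrization was examined in Refs. [5,6]. Broader fits, which add $W+c$ together with dimuon or semi-inclusive data, favor some suppression [7,8]. The issue persists: in the nCTEQ26 nuclear fit, fixing a single parameter collapses the strange uncertainty [9].

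All of these analyses explore a chosen family of functions. The closest work that avoids this is by Hänninen [10], who writes PDF extraction as a system of linear integral equations. That work is restricted to deep-inelastic scattering (DIS) and leaves existence and uniqueness open.

For hadron collisions, several leading-order (LO) ideas are known, and we build on them. Krasny et al. [11] counted unknown PDFs against measurable $W/Z$ distributions. Forward production uses a known large-$x$ parton to probe a small-$x$ one [12]. The $W$ helicity identifies the beam that supplied the quark [13], and it has been measured as a function of rapidity [14].

LO arguments do not settle the question at higher orders. The corrections are unbounded operators, with Mellin moments growing like $\alpha_s^k\ln^{2k}N$, so they are not uniformly small for any $\alpha_s>0$. We know of no earlier proof of uniqueness or stability for the strange PDF that includes them.

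## 3. Inverting Drell-Yan W/Z Production at the LHC

We use massless QCD at leading power, on-shell bosons, Born electroweak couplings, and two-generation mixing with angle $\theta_C$. The symbols $f_i$ and $u,d,s,\dots$ denote *momentum* densities in the $\overline{\rm MS}$ scheme at $\mu=M_W$, set to zero for $x\ge1$. We write $a=\alpha_sC_F/2\pi$ and $\mathcal L_n(w)=[\ln^n w/w]_+$.

Up to a known constant, $d\sigma_V/dy$ equals
$$
\Sigma_V=\sum_{ij}\int_0^1\! dz_1dz_2\;\eta^V_{ij}(z_1,z_2)\,f_i(x_1/z_1)\,f_j(x_2/z_2),\qquad x_{1,2}=\frac{M_V}{\sqrt S}e^{\pm y}. \tag{2}
$$
At LO, $\eta^V_{ij}=g^V_{ij}\,\delta(1-z_1)\delta(1-z_2)$. The couplings are squared CKM elements for the $W$, and $g_q=v_q^2+a_q^2$ for the $Z$.

We regard $\Sigma_V$ as a function of $x=x_2$, so that $x_1=X_V(x)\equiv M_V^2/(Sx)$. Central $W$ rapidity corresponds to $x_*=M_W/\sqrt S$, which is $0.016$ at 5.02 TeV and $0.011$ at 7 TeV.

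At N$^k$LO with $k\ge1$, the $z_1$ integration against smooth PDFs gives
$$
\sum_i\!\int\! dz_1\,\eta^V_{ij}(z_1,z)f_i(x_1/z_1)=\beta_j(x_1)\,\delta(1-z)+\sum_{n=0}^{2k-1}\beta_{jn}(x_1)\,\mathcal L_n(1-z)+r_j(x_1,z), \tag{3}
$$
$$
\beta_{j,2k-1}(x_1)=\frac{2a^k}{(k-1)!}\sum_i g^V_{ij}f_i(x_1). \tag{4}
$$
The $\beta$'s and $r_j$ are continuous in $x_1$. For $x_1$ in a compact subset of $(0,1)$ and $z$ bounded away from zero, $|r_j|$ is bounded by an integrable function of $z$.

At NLO these properties can be read off from the explicit coefficient functions [15,16]. At higher orders they express the generalized threshold factorization of Lustermans, Michel and Tackmann [16]. This gives all terms singular at $z\to1$ for arbitrary $z_1$, with a remainder suppressed by a power of $1-z$ (see also Ref. [17]). Equation (4) is its leading logarithm, and the case $k=3$ appears in Eq. (22) of Ref. [16]. For $k\ge2$ we take Eqs. (3) and (4), with the stated regularity, as input.

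### 3.1 Strange Contribution at Small x

Select $m$ of the three distributions, and an interval $[x_{\min},x_0]$ with $M_V^2/S<x_{\min}<x_0\le x_*$. We vary a smooth reference PDF set along $m$ constant flavor directions $e^\alpha$:
$$
\delta f_j(x)=\sum_{\alpha=1}^m e_j^\alpha F_\alpha(x),\qquad F_\alpha(x)=0\ \text{ for } x\ge x_0 . \tag{5}
$$
The functions $F_\alpha$ need not be small. The LO response is the $m\times m$ matrix
$$
B_{V\alpha}(x)=\sum_{ij}g^V_{ij}\,f_i\big(X_V(x)\big)\,e^\alpha_j . \tag{6}
$$

**Result 1.** *Suppose $\det B\neq0$ on $[x_{\min},x_0]$. At N$^k$LO, for every $\alpha_s>0$, there is a constant $C$ such that all Lipschitz variations (5) obey*
$$
|F(x)|\le C\max_{x\le\xi\le x_0}|\delta\Sigma(\xi)| \tag{7}
$$
*on this interval. The distributions determine $F$ uniquely there. Conversely, every continuous $\delta\Sigma$ with $\delta\Sigma(x_0)=0$ is produced by a continuous $F$, given by Eq. (11).*

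*Proof.* For $x\le x_0$ we have $X_V\ge x_0$, so the first PDF in Eq. (2) is unchanged. Hence $\delta\Sigma=KF$ is exactly linear, with kernel (3).

Put $t=\ln(x_0/x)\in[0,t_{\max}]$ and $z=e^{-w}$, so that $F(x/z)$ becomes $F(t-w)$. Let $\mathcal C$ be the space of continuous functions of $t\le t_{\max}$ that vanish for $t\le0$.

The distribution $\mathcal L_n(1-z)\,dz$ differs from $\mathcal L_n(w)\,dw$ by a multiple of $\delta(w)$ and a locally integrable function. We expand the identity $\int_0^\infty dw\,e^{-Nw}w^{\epsilon-1}=\Gamma(\epsilon)N^{-\epsilon}$ in $\epsilon$. This shows that the Laplace transform of $\mathcal L_n(w)$ is a polynomial in $\ln N$, with leading term $(-\ln N)^{n+1}/(n+1)$.

Let $\Lambda^n$ denote convolution with the distribution on $w\ge0$ whose transform is $\ln^nN$. Equations (3) and (4) become
$$
K=\frac{a^k}{k!}\,B(t)\Big[\Lambda^{2k}+\sum_{n=0}^{2k-1}A_n(t)\,\Lambda^n+Q\Big]. \tag{8}
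$$
Here the $A_n$ are continuous matrices, and $(QF)(t)=\int_0^t dw\,q(t,w)F(t-w)$. The kernel $q$ is continuous in $t$ and bounded by an integrable function of $w$.

The inverse of $\Lambda$ is the convolution $J$ with Volterra's function [18],
$$
\nu(w)=\int_0^\infty\! dp\,\frac{w^{p-1}}{\Gamma(p)}\ge0,\qquad \int_0^\infty\! dw\,e^{-Nw}\nu(w)=\int_0^\infty\! dp\,N^{-p}=\frac1{\ln N}\quad(N>1). \tag{9}
$$
Following Bielecki [19], we use the norm $\|\phi\|_\lambda=\max_t e^{-\lambda t}|\phi(t)|$ on $\mathcal C$, with $\lambda\ge e$. Equation (9) gives $\|J\|_\lambda\le1/\ln\lambda$. The norms of $A_n$ and $Q$ are bounded independently of $\lambda$. Therefore
$$
KJ^{2k}=\frac{a^k}{k!}B\,(1+E),\qquad E=\sum_{n=0}^{2k-1}A_nJ^{2k-n}+QJ^{2k},\qquad \|E\|_\lambda\le\frac{\rm const}{\ln\lambda}. \tag{10}
$$

Choose $\lambda$ so large that $\|E\|_\lambda\le1/2$. Then $K$ maps $J^{2k}\mathcal C$ one-to-one onto $\mathcal C$, and its inverse is the convergent series
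$$
F=\frac{k!}{a^k}\,J^{2k}\sum_{l=0}^\infty(-E)^l\,B^{-1}\delta\Sigma . \tag{11}
$$
Every Lipschitz $F\in\mathcal C$ belongs to $J^{2k}\mathcal C$, because the plus prescription makes $\Lambda^{2k}F$ an element of $\mathcal C$. Each operator in Eq. (11), evaluated at $t$, uses only arguments up to $t$. Applying the norm bounds on $[0,t]$ gives Eq. (7). ∎

Two choices of flavor directions are of particular interest.

**(A) Strange against down.** Take
$$
\delta s=-\delta d=F,\qquad \delta\bar s=-\delta\bar d=\bar F . \tag{12}
$$
Massless inclusive DIS on protons depends only on $d+s$ and $\bar d+\bar s$, so it cannot see this variation. DGLAP evolution preserves both the form (12) and its restriction to $x<x_0$. For $(W^+,W^-)$ acting on $(\bar F,F)$,
$$
B=-\cos2\theta_C\;{\rm diag}\,(u-c,\ \bar u-\bar c)\big|_{X_W}. \tag{13}
$$
Thus $s$ and $\bar s$ are determined separately whenever $u>c$ and $\bar u>\bar c$ over the range of $X_W$ used.

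**(B) Three free sea distributions.** Take $\delta u=\delta\bar u$, $\delta d=\delta\bar d$ and $\delta s=\delta\bar s$ as independent functions. For $(W^+,W^-,Z)$,
$$
B=\begin{pmatrix}\bar d'&u'&c'\\ d'&\bar u'&\bar c'\\ g_u(u+\bar u)&g_d(d+\bar d)&g_d(s+\bar s)\end{pmatrix}. \tag{14}
$$
A prime denotes $\cos^2\theta_C$ times that flavor plus $\sin^2\theta_C$ times the equally charged flavor of the other generation. The first two rows are evaluated at $X_W$ and the last at $X_Z$.

Without charm and mixing, $\det B=-g_d(s+\bar s)(ud-\bar u\bar d)$, which is nonzero because of the valence excess. This makes precise the contrast between valence and sea profiles noted in Ref. [1]. With charm and mixing, Result 1 holds from $x_0$ down to any point before the first zero of $\det B$. In this case no small-$x$ input on the light sea is needed.

### 3.2 PDF Uncertainty Left by the W Rapidity Distributions

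The restriction to $x<x_*$ reflects a real limit of the data.

**Result 2.** *Consider case (A) at any fixed order, with $x_0=x_*$ and $\det B\ne0$. Choose any smooth $s$ and $\bar s$ on $x\ge x_*$ that reproduce the two numbers $\Sigma_{W^\pm}(y=0)$. They have a continuous extension below $x_*$ that reproduces both $W^\pm$ distributions exactly for $|y|\le\ln(x_*/x_{\min})$.*

*Proof.* Continue the chosen functions smoothly below $x_*$, keeping $d+s$ and $\bar d+\bar s$ fixed, and use this as the reference set. The matrix (13) is unchanged. The difference between the target and reference distributions is continuous and vanishes at $x_*$. By Result 1, a variation supported below $x_*$ removes it for $y\ge0$. The distributions are even in $y$. ∎

At NLO the two conditions are linear, so the remaining freedom is infinite-dimensional. Sufficiently small variations preserve positivity on any closed range where the reference $s,\bar s,d,\bar d$ are strictly positive. The momentum sum rule is untouched. The number sum rules can be restored by a variation (12) below $x_{\min}$, which these cross sections do not sample.

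Apart from positivity and those two numbers, a fit to such $W^\pm$ data at one energy and inclusive proton DIS therefore obtains the strange PDF above $x_*$ from its parametrization. Other data, including the $Z$ distribution, can reduce this freedom.

### 3.3 Strange Contribution at All x

At NLO the $W$ data themselves can remove it. Let $\theta$ be the polar angle of the charged lepton in the Collins–Soper frame [20], with the axis oriented along beam 1 for either sign of $y$. Let $\Sigma^\omega_{W^\pm}$ be the rapidity distribution with each event weighted by
$$
\omega=\frac12-\frac{M_T}{M_W}\cos\theta,\qquad M_T=\sqrt{M_W^2+q_T^2}. \tag{15}
$$

Consider $q\bar q'\to Wg$ with the down-type parton in beam 2. In the $W$ rest frame, for either charge, the lepton direction $\mathbf n$ is distributed as
$$
E_1^2(1-\mathbf n_1\!\cdot\mathbf n)^2+E_2^2(1+\mathbf n_2\!\cdot\mathbf n)^2 . \tag{16}
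$$
Here $E_i$ and $\mathbf n_i$ are the energies and directions of the incoming partons. The components of $\mathbf n_{1,2}$ along the axis are $\pm M_W/M_T$.

Each term in Eq. (16) gives $\langle\cos\theta\rangle=-M_W/(2M_T)$, the known geometric value (cf. Ref. [21]). Hence $\langle\omega\rangle=1$ at every point of the production phase space. With the beams exchanged, $\langle\omega\rangle=0$. The Born term, virtual corrections and collinear counterterms have $q_T=0$ and the same averages. The weight therefore selects exactly the annihilation processes whose down-type parton comes from beam 2.

The quark–gluon channels depend only on $d+s$ and $\bar d+\bar s$, by unitarity of the mixing matrix. They are unchanged by the variation (12). Through NLO we obtain
$$
\delta\Sigma^\omega_{W^+}(x)=-\cos2\theta_C\int dz_1dz_2\;\eta_{q\bar q}(z_1,z_2)\,U(X_W/z_1)\,\bar F(x/z_2),\qquad U=u-c . \tag{17}
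$$
For $W^-$, replace $\bar F$ by $F$ and take $U=\bar u-\bar c$.

Equation (17) holds for every $x_0\le1$. If $x_0\le x_*$, it also holds for the unweighted distribution. For $U(X_W)>0$, the proof of Result 1 applies to it unchanged. Taking $x_0=1$, **the weighted distributions at one energy determine $s$ and $\bar s$ on all of $[x_{\min},1]$**, given $d+s$, $\bar d+\bar s$ and the other flavors.

The constant in Eq. (7) can now be made explicit. We assume, for the values of $X_W$ used, that
$$
U(X_W)>0,\qquad -1\le\frac{U(X_W/z)}{U(X_W)}\le2-z\quad(0<z\le1). \tag{18}
$$
This allows any non-negative decreasing $U$, and also a gradual rise by up to a factor of two.

**Result 3.** *Assume Eq. (18). At NLO, for every $\alpha_s\ge0$, all Lipschitz variations (12) that vanish for $x\ge x_0$ obey*
$$
|\delta\bar s(x)|\le\max_{x\le\xi\le x_0}\frac{|\delta\Sigma^\omega_{W^+}(\xi)|}{\cos2\theta_C\;U\big(X_W(\xi)\big)} . \tag{19}
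$$
*The same holds for $\delta s$ and $W^-$. If $x_0\le x_*$, the weight may be omitted.*

*Proof.* Let $|\bar F|$ attain its maximum $M$ on $[x,x_0]$ at $\xi$. By linearity we may take $\bar F(\xi)=M$. With $X_W=X_W(\xi)$, write
$$
\bar F(\xi/z)=M+\psi(z),\qquad U(X_W/z)=U(X_W)\,[1+v(z)] .
$$
Then $-2M\le\psi\le0$ and $-2\le v\le1-z$, and both functions vanish at $z=1$.

Write $\eta_{q\bar q}=\delta(1-z_1)\delta(1-z_2)+a\eta_1$, where $\eta_1$ is symmetric. Let $m_0$ be the total integral of $\eta_1$. Let $p_0(z)$ be its integral over one argument, with the other fixed at $z<1$. Let $\rho$ be its value for $z_1,z_2<1$. The integral in Eq. (17), evaluated at $\xi$ and divided by $U(X_W)$, is
$$
M+a\Big[Mm_0+M\!\int\! dz\,p_0\,v+\int\! dz\,p\,\psi\Big],\qquad p(z)=p_0(z)+\int\! dz_1\,\rho(z_1,z)\,v(z_1). \tag{20}
$$
In the Appendix we show that
$$
m_0>9.65,\qquad \int dz\,p_0\,v>-4.45,\qquad \int dz\,\max(p,0)<2.45 . \tag{21}
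$$
The bracket in Eq. (20) is thus at least $(9.65-4.45-4.90)M\ge0$. The whole expression is at least $M$, which proves Eq. (19). ∎

Equation (19) converts an error band on the cross section into a pointwise band on the strange PDF, valid for every shape. Its constant equals the Born value, so the NLO corrections cost no stability. An error in the PDFs held fixed shifts the predicted cross section, and enters Eq. (19) just as an experimental error does.

### 3.4 Correlation of the W and Z Rapidity Distributions

With $\Sigma_W=\Sigma_{W^+}+\Sigma_{W^-}$, Ref. [1] measured the correlation of the two processes by the double ratio
$$
R=\frac{\Sigma_W/\Sigma_Z}{\Sigma_W^0/\Sigma_Z^0}, \tag{22}
$$
where the superscript denotes the reference set. Its band widens when Eq. (1) is released. For small-$x$ variations, an exact correlation survives in a different form.

Take one flavor direction in Eq. (5), for example Eq. (12) with $F=\bar F$. Suppose that its Born response $B_Z$ does not vanish; in the example this requires $d+\bar d\ne s+\bar s$ at $X_Z$. Let $K_W$ and $K_Z$ be the response operators, and define
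$$
\mathcal T=K_WK_Z^{-1},\qquad R_{\rm cal}=\frac{\Sigma_W}{\Sigma_W^0+\mathcal T\,(\Sigma_Z-\Sigma_Z^0)} . \tag{23}
$$

**Result 4.** *At any fixed order, $\mathcal T$ is a bounded linear operator on $\mathcal C$ that does not depend on $F$. For every such variation, of any size and shape, $R_{\rm cal}=1$ on $[x_{\min},x_0]$.*

*Proof.* We have $\mathcal T=(K_WJ^{2k})(K_ZJ^{2k})^{-1}$. The first factor is bounded because $K_W$ contains at most $\Lambda^{2k}$. The second is bounded by Eq. (10). Exact linearity then gives $\delta\Sigma_W=K_WF=\mathcal T\,\delta\Sigma_Z$. ∎

At LO, $\mathcal T$ is multiplication by $B_W/B_Z$. In the example this is
$$
\frac{\cos2\theta_C\,(u+\bar u-c-\bar c)\big|_{X_W}}{g_d\,(d+\bar d-s-\bar s)\big|_{X_Z}} . \tag{24}
$$
The comparison is made at equal $x$, that is, at $y_Z=y_W+\ln(M_Z/M_W)$. The ratio $R$ instead compares equal rapidities and uses the factor $\Sigma^0_W/\Sigma^0_Z$, which is why it responds to the strange PDF.

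At 7 TeV, Result 4 covers the region $x<0.01$ emphasized in Ref. [1]. Variations above $x_*$, or along other flavor directions, still affect $R_{\rm cal}$.

## 4. Conclusion

We have characterized the information on the strange PDF in $W/Z$ rapidity distributions without assuming a functional form. Below $M_W/\sqrt S$ the extraction is unique and stable at every fixed order, and the $Z$ distribution calibrates the $W$ distribution exactly. Above that point the $W^\pm$ distributions supply two numbers. At NLO, the weight (15) extends the determination of $s$ and $\bar s$ up to $x=1$, with the error bound (19).

These results give no new numerical value for the strange fraction. They concern unbinned, acceptance-corrected boson distributions, and the flavor combinations held fixed must be known from other data. We have not tested $\det B\neq0$ or Eq. (18) on a fitted PDF set. Beyond NLO, the constant in Eq. (7) is not explicit and may be large, and the extension to all $x$ remains open.

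## Appendix: Bounds on the NLO Kernel

At $\mu=M_W$ the annihilation kernel is [15,16]
$$
\begin{aligned}
\eta_1={}&(\pi^2-8)\,\delta(1-z_1)\delta(1-z_2)+\delta(1-z_1)\,h(z_2)+\delta(1-z_2)\,h(z_1)\\
&+G\,\mathcal L_0(1-z_1)\mathcal L_0(1-z_2)-H,
\end{aligned}
$$
with
$$
h(z)=(1+z^2)\mathcal L_1(1-z)+\frac{1+z^2}{1-z}\ln\frac2{1+z}+1-z,
$$
$$
G=\frac{2(1+z_1z_2)(1+z_1^2z_2^2)}{(1+z_1)(1+z_2)},\qquad H=\frac{4z_1z_2(1+z_1z_2)}{(z_1+z_2)^2}.
$$
We have $0\le H\le1+z_1z_2$ and $G/[(1-z_1)(1-z_2)]\ge2(1+z_1z_2)$. It follows that
$$
0\le\rho\le \frac{G}{(1-z_1)(1-z_2)}. \tag{A1}
$$

**Total integral.** The number $m_0$ is the integral of the inclusive coefficient function [22],
$$
4(1+z^2)\mathcal L_1(1-z)-2\,\frac{1+z^2}{1-z}\ln z+\Big(\frac{2\pi^2}3-8\Big)\delta(1-z).
$$
The three terms give $7$, $2\pi^2/3-5/2$ and $2\pi^2/3-8$. Thus $m_0=4\pi^2/3-7/2>9.65$.

**The function $p_0$.** We use $G(1,z)=1+z^2$ and the identity
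$$
\frac{G(z_1,z)-G(1,z)}{1-z_1}=\frac{(1+z^2)(1-z)}{(1+z)(1+z_1)}-\frac{2z^2(1+zz_1)}{1+z}.
$$
Integration over $z_1$ gives
$$
(1-z)p_0=(1+z^2)\ln\frac{2(1-z)}{1+z}+(1-z)^2+\frac{(1+z^2)(1-z)\ln2-z^2(2+z)}{1+z}-(1-z)I, \tag{A2}
$$
where $I=\int_0^1dz_1\,H(z_1,z)$ lies between $0$ and $1+z/2$.

For an upper bound we use $\ln\frac{1-z}{1+z}\le-2z$, $\frac{1+z^2}{1+z}\le1$ and $\frac{2+z}{1+z}\ge\frac32$. Since $\ln2>\frac12$,
$$
(1-z)p_0\le1+2\ln2-4z-z(1-z)\ln2-\tfrac12z^2-2z^3\le1+2\ln2-\tfrac92z . \tag{A3}
$$
For a lower bound we drop the positive terms of Eq. (A2) and use $\frac{2+z}{1+z}\le2$:
$$
(1-z)p_0\ge(1+z^2)\ln(1-z)-2z^2-(1-z)(1+z/2).
$$
The right side is negative, so
$$
\int_0^1dz\,(1-z)\max(-p_0,0)\le\frac{29}{18}+\frac23+\frac7{12}=\frac{103}{36}. \tag{A4}
$$

**The function $p$.** From $(1+z_1z)(1+z_1^2z^2)\le1+z(z_1+z_1^2+z_1^3)$ we find
$$
\int_0^1dz_1\,G(z_1,z)\le\frac{2\,[\ln2+z(\frac43-\ln2)]}{1+z}\le2\ln2 .
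$$
Together with $v(z_1)\le1-z_1$ and Eqs. (A1) and (A3), this yields
$$
(1-z)\,p\le1+4\ln2-\tfrac92z . \tag{A5}
$$

**The remaining integrals.** For $0<b<9/2$, define
$$
\Phi(b)=\int_0^{2b/9}\!dz\,\frac{b-\frac92z}{1-z}=b+\Big(\frac92-b\Big)\ln\Big(1-\frac{2b}9\Big).
$$
Equations (A3) and (A5) give
$$
\int dz\,\max(p_0,0)\le\Phi(1+2\ln2)<0.79,\qquad \int dz\,\max(p,0)\le\Phi(1+4\ln2)<2.45 .
$$
Finally, $-2\le v\le1-z$ and Eq. (A4) imply $\int dz\,p_0v>-2(0.79)-103/36>-4.45$. This establishes Eq. (21).
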